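\documentclass[aps,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lin}{span}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wt}[1]{\xrightarrow{#1}}

\begin{document}

\title{All tight Bell inequalities with two ternary measurements on one side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine every facet of the bipartite local polytope when Alice has two
three-outcome measurements and Bob has any number of settings and outcomes. Up to
relabellings and to liftings on Bob's side, there are exactly 114 nontrivial
classes, and none needs more than four outcomes per setting. This gives a closed
formula for the number of facets of $(2,Y,3,B)$ for all $Y$ and $B$. Among
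scenarios with two settings per party and at least three outcomes per setting, we
identify exactly those in which CHSH and the three-outcome CGLMP inequality are the
only nontrivial facets. We also show that all 114 classes are violated by two
qubits. The proofs reduce the problem to flows on a graph with six nodes and do not
use a computer.
\end{abstract}

\maketitle

\section{Introduction}

The tight Bell inequalities of a scenario are the facets of its local polytope, and
there are few scenarios in which all of them are known. We write $(X,Y,A,B)$ when
Alice has $X$ settings with $A$ outcomes and Bob has $Y$ settings with $B$ outcomes.
Apart from positivity, $(2,2,2,2)$ has only the Clauser-Horne-Shimony-Holt (CHSH)
inequality \cite{CHSH,Fine}. In $(2,2,3,3)$ one also finds the
Collins-Gisin-Linden-Massar-Popescu (CGLMP) inequality \cite{CGLMP,CG}. Jesus and
Zambrini Cruzeiro \cite{JZ} combined polytope slicing with computer enumeration to
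solve $(6,3,2,2)$, $(3,3,3,2)$, $(3,2,3,3)$ and $(2,2,3,5)$. In the first two of
these, one party has three binary measurements. In the last two, one party has two
ternary measurements.

A stronger kind of result fixes one party and leaves the other arbitrary. Pironio
proved that CHSH is the only nontrivial facet when Alice has two binary measurements
\cite{Pironio14}. In general, a facet involves at most $A^X-X(A-1)$ of Bob's
settings \cite{ZG,SR}. Yang and Qian, building on work of Zhang, showed that every
nontrivial facet descends from a positive circuit of rays in the secondary fan of
Alice's strategies \cite{YQ}. This is a generating procedure, and the list for a
given Alice still has to be worked out. For three binary measurements, an
enumeration by 7fff-zip, reported in \cite{YQ}, gives 41 classes. For two ternary
measurements, the best result of this kind known to us is due to Zambrini Cruzeiro
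and Gisin \cite{ZG}. It requires all of Bob's measurements to be binary, rests on
computer enumeration, and gives nine nontrivial classes.

Here we solve the case of two ternary measurements with no restriction on Bob. There
are 114 nontrivial classes, which we describe explicitly and count for every
$(2,Y,3,B)$. The lists for $(3,2,3,3)$ and $(2,2,3,5)$ in \cite{JZ} and for
$(2,Y,3,2)$ in \cite{ZG} are special cases. We draw two consequences. The first
concerns Pironio's question of where the simplest inequalities beyond CHSH are the
only facets \cite{Pironio14}, which we answer for CGLMP in two-setting scenarios.
The second concerns Gill's question of whether every nontrivial facet has a quantum
violation \cite{Gill}. Yang and Qian answered it positively when Alice has two
measurements, one of them binary \cite{YQ}. We do so when both are ternary.

The use of positive circuits is taken from the works above. The step that makes the
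present case solvable by hand is a change of coordinates, in which the relevant rays
become the 30 arrows between six nodes and the circuits become cycles and forests.

Section~\ref{sec:methods} sets up a facet criterion and these coordinates.
Section~\ref{sec:results} proves the classification and applies it to particular
scenarios. Section~\ref{sec:quantum} treats quantum violations. The list of circuits
and the count of classes are in the Appendix.

\section{Methods}\label{sec:methods}

\subsection{The local polytope and liftings}

In this subsection and the next, Alice's scenario is arbitrary. Let $V$ be the set
of her deterministic strategies $v=(a_1,\dots,a_X)$, and let $\bb=(b_1,\dots,b_Y)$
denote a deterministic strategy of Bob. His settings may have different numbers of
outcomes. A function on $V$ is \emph{additive} if it is a sum of functions of the
individual $a_x$. We identify a Bell expression with its values on deterministic
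points. Bell expressions are then exactly the functions
\begin{equation}
F(v,\bb)=\sum_y \ell_{y,b_y}(v),\qquad \ell_{y,b}\ \text{additive}.
\end{equation}
A nonzero $F\geq0$ is a facet if and only if every Bell expression that vanishes at
all zeros of $F$ is a multiple of $F$. Facets are taken up to positive scale.

A setting $y$ is \emph{active} if $F$ depends on $b_y$. We call $F$ \emph{reduced}
if all of Bob's settings are active and no two outcomes of a setting have the same
$\ell_{y,b}$. Every expression arises from a unique reduced one by a \emph{lifting},
that is, by adding inactive settings and duplicating outcomes of Bob
\cite{Pironio05}. A \emph{class} is an orbit of reduced facets under relabellings of
the settings and outcomes of each party.

A nonnegative additive function is a nonnegative combination of indicators of the
events $a_x=a$. Hence a facet with at most one active setting is a positivity
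constraint $p(ab|xy)\geq0$. All positivity constraints are facets \cite{Pironio05}.
We call the other facets \emph{nontrivial}.

\subsection{A facet criterion}

Let $W$ be the space of functions on $V$ modulo additive functions, and let $\pi$ be
the quotient map. For $S\subseteq V$, write $[S]$ for its indicator function and put
$\langle S\rangle=\{\pi(z):\supp z\subseteq S\}$. Call $S$ \emph{free} if it
supports no nonzero additive function. Each element of $\langle S\rangle$ then has
exactly one representative supported in $S$.

Given $F\geq0$, put $r(v)=\min_{\bb}F(v,\bb)$ and
$z_{y,b}(v)=\ell_{y,b}(v)-\min_{b'}\ell_{y,b'}(v)$. These nonnegative functions
depend only on $F$, and
\begin{equation}\label{eq:normal}
F(v,\bb)=r(v)+\sum_y z_{y,b_y}(v),\qquad \bigcap_b\supp z_{y,b}=\emptyset .
\end{equation}
The vector $h_y=\pi(z_{y,b})$ does not depend on $b$, and $\pi(r)+\sum_yh_y=0$.
Conversely, any functions $r,z_{y,b}$ with these last two properties sum to a Bell
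expression. Define
\begin{equation}
R=\supp r,\qquad S_{y,b}=R\cup\supp z_{y,b},\qquad
L_y=\bigcap_b\langle S_{y,b}\rangle .
\end{equation}
The following is a form of the rank criterion of \cite[Lemma 2.1]{YQ}.

\begin{lemma}\label{lem:crit}
An expression $F\geq0$ with at least two active settings is a facet if and only if
\begin{enumerate}
\item[(a)] every $S_{y,b}$ is free, and
\item[(b)] whenever $g_y\in L_y$ and $\sum_yg_y\in\langle R\rangle$, there is a
number $\lambda$ with $g_y-\lambda h_y\in\langle R\rangle$ for all $y$.
\end{enumerate}
In particular, $F$ is a facet if and only if its reduced form is one.
\end{lemma}

\begin{proof}
Let $F$ be a facet. Suppose a nonzero additive function $m$ is supported in
$S_{y,b}$. Then $m(v)\delta_{b_y,b}$ vanishes at the zeros of $F$. It has at most
one active setting, so it is not a multiple of $F$, a contradiction. This proves
(a). For (b), choose representatives $u_{y,b}$ of $g_y$ supported in $S_{y,b}$, and
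a representative $u_0$ of $-\sum_yg_y$ supported in $R$. The Bell expression
$u_0+\sum_yu_{y,b_y}$ vanishes at the zeros of $F$, so it equals $\lambda F$. Thus
$u_{y,b}-\lambda z_{y,b}$ does not depend on $b$, and is supported in
$\bigcap_bS_{y,b}=R$.

Conversely, assume (a) and (b). Let $G=\sum_ym_{y,b_y}$, with $m_{y,b}$ additive,
vanish at the zeros of $F$. For $v\notin R$, the zeros of $F(v,\cdot)$ form a
nonempty Cartesian product. So $m_{y,b}(v)$ has a common value $f_y(v)$ for all $b$
with $z_{y,b}(v)=0$, and $\sum_yf_y(v)=0$. Put $f_y=0$ on $R$ and
$u_{y,b}=m_{y,b}-f_y$. Then $G=\sum_yu_{y,b_y}$, each $u_{y,b}$ is supported in
$S_{y,b}$, and the vectors $g_y=\pi(u_{y,b})=-\pi(f_y)\in L_y$ sum to zero. By (b)
and (a), each $u_{y,b}-\lambda z_{y,b}$ is supported in $R$. For fixed $\bb$, the
additive function $G-\lambda F$ is therefore supported in the free set $R$, and
vanishes.

Neither condition is affected by a lifting.
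\end{proof}

We call a nonnegative representative of $h\in W$ with free support a \emph{penalty}
of $h$. A penalty of $h$ is determined by its support. By (a), the outcomes of
setting $y$ in a nontrivial facet correspond to penalties of $h_y$.

\subsection{Two ternary measurements and arrows on six nodes}

Now let Alice have two measurements with outcomes in $\mathbb{Z}_3$. We label her
nine strategies by the points $ij$ of a $3\times3$ array, where
\begin{equation}
a_1=j+i,\qquad a_2=j-i \pmod 3 .
\end{equation}
The six sets $\Lambda_{xa}=\{v:a_x=a\}$ are the supports of the six permutation
matrices. The additive functions are therefore the matrices whose row sums and
column sums are all equal.

Introduce row nodes $0,1,2$ and column nodes $0',1',2'$. Send a matrix to the vector
in $\mathbb{R}^6$ formed by its row sums and minus its column sums. This identifies
$W$ with the vectors of sum zero modulo $(1,1,1,-1,-1,-1)$, so $\dim W=4$. For
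distinct nodes $u,w$, the \emph{arrow} $u\to w$ is the element $e_w-e_u$ of $W$. The
30 arrows are of three types:
\[
P_{ij}=(j'\to i)=\pi([ij]),\qquad N_{ij}=(i\to j')=-P_{ij},
\]
and type $T$, which joins two row nodes or two column nodes. Alice's 72 relabellings
act by permuting rows, permuting columns and transposing. Transposition exchanges
$i$ with $i'$ and reverses arrows. Each type is a single orbit, and $T$ will also
denote the representative $0\to2$.

No set of five points is free. \emph{A set of at most four points is free unless it
contains some $\Lambda_{xa}$ or is a $2\times2$ subarray.} To see this, view points
as edges between row and column nodes. Take a nonzero additive matrix with at most
four nonzero entries. If its support contains a cycle, the support is a $2\times2$
subarray. Otherwise it is a forest, and a leaf shows that the common row and column
sum is nonzero. Every node is then covered, and every component has as many row
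nodes as column nodes. The components are single edges or paths with three edges, so
the support contains a perfect matching, which is some $\Lambda_{xa}$.

Let $Q_v$ be the set of the four points other than $v$ in the row and column of $v$.
These are the strategies that differ from $v$ in both outputs. Taking row and column
sums shows that the following are penalties:
\begin{equation}\label{eq:pen}
\begin{aligned}
P_{00}&:\quad [00],\quad [Q_{00}]=[01,02,10,20];\\
N_{00}&:\quad [11,22],\quad [12,21];\\
T&:\quad [10,21,22],\quad [11,20,22],\quad [12,20,21].
\end{aligned}
\end{equation}
Relabelling gives the corresponding penalties of the other arrows. Finally, let
$\varphi_{ij}$ be the sum of row $i$ minus the sum of column $j$. It is a linear
functional on $W$ and involves only the entries in $Q_{ij}$.

\subsection{Blocks}

A \emph{block} is a nonempty subset of one of the six triples of arrows in
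Table~\ref{tab:triples}, or a relabelling of such a subset. Reading off the pairs
gives a simple rule. \emph{Two arrows form a block exactly when they have the same
head or the same tail and are not both of type $T$, or when they are of types $P$
and $N$ and have no common node.}

\begin{table}[h]
\caption{The maximal blocks. Each listed set is free, and is the union of the
supports of one penalty from (\ref{eq:pen}) for each arrow.}
\label{tab:triples}
\begin{ruledtabular}
\begin{tabular}{ll}
Block & Supports\\ \hline
$P_{00},P_{01},P_{02}$ & $\{00,01,02\}$, $Q_{00}$, $Q_{01}$, $Q_{02}$\\
$P_{00},P_{01},N_{12}$ & $\{00,01,21\}$, $\{00,01,20\}$, $Q_{00}$, $Q_{01}$\\
$P_{12},N_{00},N_{01}$ & $\{12,20,21\}$, $\{10,11,12,22\}$, $\{11,12,20,22\}$,
 $\{10,12,21,22\}$, $Q_{12}$\\
$T,P_{20},P_{21}$ & $\{12,20,21\}$, $\{10,20,21,22\}$, $\{11,20,21,22\}$,
 $Q_{20}$, $Q_{21}$\\
$T,P_{21},N_{00}$ & $\{12,20,21\}$, $\{10,11,21,22\}$, $\{10,12,21,22\}$,
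 $\{11,20,21,22\}$, $Q_{21}$\\
$T,N_{00},N_{01}$ & $\{12,20,21\}$, $\{10,11,21,22\}$, $\{10,12,21,22\}$,
 $\{10,11,20,22\}$, $\{11,12,20,22\}$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{lemma}\label{lem:blocks}
(i) Every block $\cB$ is linearly independent. If $h=\sum_{\rho\in\cB}t_\rho\rho$
with all $t_\rho>0$, the penalties of $h$ are exactly the sums
$\sum_\rho t_\rho z_\rho$ with free support, where $z_\rho$ is a penalty of $\rho$
from (\ref{eq:pen}). In particular, $\cB\subseteq\langle\supp z\rangle$ for every
penalty $z$ of $h$.

(ii) If $h\neq0$ has a penalty supported on at most three points, then $h$ is a
positive combination of a block.
\end{lemma}

\begin{proof}
(i) Independence is seen on the first support in each line of
Table~\ref{tab:triples}. The stated sums are penalties, so we need only exclude
others. Alice's strategies are the vertices of the product of two triangles, a
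lattice polytope of normalized volume 6, and the additive functions are its affine
functions. The zero sets of the penalties of $h$ are the vertex sets of the maximal
cells of the regular subdivision with heights $h$. These cells have disjoint
interiors \cite{DRS}. A list of penalties is thus complete once its cells cover the
polytope.

Every cell has volume at least 1, and a cell with six vertices has volume at least
2. The complement of $\{00,01,02\}$ consists of two triangles with a common
barycentre. Its convex hull is triangulated by three simplices, so it has volume at
least 3. In each line of Table~\ref{tab:triples} these bounds add up to 6, which
proves the claim for triples. If some weights are set to zero, the supports stay
free and the cells can only grow. They still cover the polytope, so the claim holds
for smaller blocks.

(ii) Extend the support to a free set of three points. As a set of edges it is not a
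perfect matching. Up to relabelling it is $\{00,01,02\}$, $\{00,01,21\}$ or
$\{12,20,21\}$. The first case is the first line of Table~\ref{tab:triples}. In the
second, $h=\alpha P_{00}+\beta P_{01}+\gamma P_{21}$, where we may assume
$\alpha\geq\gamma$ by symmetry. Then
$h=(\alpha-\gamma)P_{00}+\beta P_{01}+\gamma N_{12}$. In the third,
$h=\alpha P_{20}+\beta P_{21}+\gamma P_{12}$, where we may assume
$\alpha\leq\beta$. Then
\[
h=\begin{cases}
\gamma T+(\alpha-\gamma)P_{20}+(\beta-\gamma)P_{21}, & \gamma\leq\alpha,\\
\alpha T+(\gamma-\alpha)N_{00}+(\beta-\gamma)P_{21}, & \alpha\leq\gamma\leq\beta,\\
(\alpha+\beta-\gamma)T+(\gamma-\alpha)N_{00}+(\gamma-\beta)N_{01},
 & \beta\leq\gamma\leq\alpha+\beta,\\
\beta N_{00}+\alpha N_{01}+(\gamma-\alpha-\beta)P_{12}, & \alpha+\beta\leq\gamma .
\end{cases}
\]
Each is a nonnegative combination of a triple in Table~\ref{tab:triples}.
\end{proof}

The subdivisions of a product of two triangles are classical \cite{GKZ,DRS}.
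Lemma~\ref{lem:blocks} rederives the part we need in the present coordinates.

Call a set of penalties of $h$ \emph{admissible} if their supports have no common
point and do not all have four points. Table~\ref{tab:blocks} lists the admissible
sets for the blocks that will occur. It is obtained from Table~\ref{tab:triples} by
deleting arrows and intersecting supports.

\begin{table}[h]
\caption{All penalties of the blocks that occur, given by their supports. An
admissible set consists of the required penalties and any choice of optional ones,
except that $\{T,N_{00}\}$ needs at least one optional penalty. The last column is
used in Section~\ref{sec:quantum}.}
\label{tab:blocks}
\begin{ruledtabular}
\begin{tabular}{lllc}
Block & Required & Optional & Test point\\ \hline
one arrow & all those in (\ref{eq:pen}) & & \\
$P_{00},P_{01}$ & $\{00,01\}$, $Q_{00}$, $Q_{01}$ & & \\
$P_{00},N_{12}$ & $\{00,21\}$, $Q_{00}$ & $\{00,01,20\}$ & $02$\\
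$N_{00},N_{01}$ & $\{10,11,22\}$, $\{12,20,21\}$
 & $\{11,12,20,22\}$, $\{10,12,21,22\}$ & $02$\\
$T,P_{20}$ & $\{11,20,22\}$, $\{12,20,21\}$, $Q_{20}$ & $\{10,20,21,22\}$ & $20$\\
$T,N_{00}$ & $\{11,20,22\}$, $\{12,20,21\}$
 & $\{10,11,21,22\}$, $\{10,12,21,22\}$ & $20$\\
$P_{00},P_{01},P_{02}$ & $\{00,01,02\}$, $Q_{00}$, $Q_{01}$, $Q_{02}$ & &
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{lemma}\label{lem:adm}
Let $h$ be a positive combination of a block $\cB$ from Table~\ref{tab:blocks}, up
to relabelling. For any admissible set of penalties $z$ of $h$, we have
$\bigcap_z\langle\supp z\rangle=\lin\cB$. Moreover, $h$ determines $\cB$ among such
blocks.
\end{lemma}

\begin{proof}
The intersection contains $\cB$, so it suffices to bound its dimension by $|\cB|$.
For the types $P$, $PP$, $PN$ and $PPP$, a required support has $|\cB|$ points. For
$N$, we intersect two distinct planes. The three supports of $T$ span the kernels of
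$\varphi_{10},\varphi_{11},\varphi_{12}$. These functionals are independent because
$\varphi_{1j}(P_{0k})=-\delta_{jk}$. This settles $T$, $TP$ and $TN$. For $NN$, the
required supports span the distinct kernels of $\varphi_{22}$ and $\varphi_{12}$.

For each block, some listed support contains, for every arrow, a point covered by
the penalty of that arrow alone. One may take the first optional support, or the
first required one if there is no optional one. It follows that the nonnegative
combinations of $\cB$ are exactly the vectors with a nonnegative representative in
$\supp z$ for every penalty $z$ of $h$. This cone depends only on $h$, and its
extreme rays are the arrows of $\cB$.
\end{proof}

\subsection{Circuits}

A \emph{circuit} is a set of arrows whose linear relations in $W$ are the multiples
of one relation $\sum_\rho t_\rho\rho=0$ with all weights $t_\rho>0$. The
\emph{excess} of a set of nodes is its number of row nodes minus its number of
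column nodes.

\begin{lemma}\label{lem:circuits}
The circuits are of two kinds.
\begin{enumerate}
\item Directed cycles of length 2 to 5, with all weights equal to 1.
\item Forests on all six nodes in which every component has excess zero, and
deleting any edge creates two parts of nonzero excess. Either every edge points
towards its part of positive excess (orientation $+$), or every edge points away
from it (orientation $-$). The weight of an edge is that positive excess.
\end{enumerate}
\end{lemma}

\begin{proof}
A relation is a flow with net inflow $c$ at every row node and $-c$ at every column
node, for some $c$. Consider the positive relation of a circuit. If $c=0$, its
support contains a directed cycle. That cycle carries a relation, so it is the whole
circuit. Six arrows in $W$ have at least two independent relations. A shorter cycle
misses a node, so all its relations have $c=0$, and it is a circuit.

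If $c\neq0$, the underlying multigraph has no cycle, since a cycle would carry a
second relation with $c=0$. A flow on a forest with $c\neq0$ exists exactly when
every component has excess zero. It is then determined by $c$, because the flow into
a part through the edge that cuts it off is $c$ times its excess.
\end{proof}

There are 41 circuits up to relabelling. They are listed in
Table~\ref{tab:circuits}, and we refer to them by row number and orientation. In
that list, three arrows that pairwise form blocks occur only in rows 13 and 14. They
have type $PPP$, which is a block, or $NNN$, which is not. So every block contained
in a circuit appears in Table~\ref{tab:blocks}.

\section{Results}\label{sec:results}

\subsection{$(2,Y,3,B)$: the complete list}

Choose a circuit, a partition of it into blocks $\cB_1,\dots,\cB_m$, and for each
$y$ an admissible set of penalties $z_{y,b}$ of
$h_y=\sum_{\rho\in\cB_y}t_\rho\rho$. We call these data a \emph{decorated circuit}.
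Give Bob one setting per block and one outcome per chosen penalty, and put
\begin{equation}\label{eq:F}
F(v,\bb)=\sum_{y=1}^m z_{y,b_y}(v).
\end{equation}
We need one further expression, with four binary settings:
\begin{equation}\label{eq:exc}
F_*(v,\bb)=[00](v)+\sum_{y=1}^4z_{y,b_y}(v).
\end{equation}
Here the four settings carry the two penalties of $N_{01}$, $N_{02}$, $N_{10}$ and
$N_{20}$, respectively.

To write these expressions in probabilities, let $z(S)=\sum_{v\in S}z(v)$. An
additive function satisfies
$z(v)=\frac13z(\Lambda_{1a_1})+\frac13z(\Lambda_{2a_2})-\frac19z(V)$. Applying this
to $F(\cdot,\bb)$ turns $F\geq0$ into
\begin{equation}\label{eq:prob}
\sum_{a,b,x,y}\bigl(6\,z_{y,b}(\Lambda_{xa})-z_{y,b}(V)\bigr)\,p(ab|xy)\geq0 .
\end{equation}
For $F_*$, first add $[00]$ to both penalties of one setting.

\begin{theorem}\label{thm:main}
Let Alice have two ternary measurements, and let Bob have any finite numbers of
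settings and outcomes. The nontrivial facets of the local polytope are exactly the
liftings of the expressions (\ref{eq:F}) and of the nine relabellings of
(\ref{eq:exc}) by Alice, with Bob's labels chosen arbitrarily. Different decorated
circuits give different facets. There are 114 classes, of which 2, 29, 55 and 28 use
two, three, four and five of Bob's settings, respectively.
\end{theorem}

\begin{proof}
\emph{Step 1: the listed expressions are facets.}
Blocks are independent, so $m\geq2$ in (\ref{eq:F}). Here $R=\emptyset$, condition
(a) of Lemma~\ref{lem:crit} holds by construction, and $L_y=\lin\cB_y$ by
Lemma~\ref{lem:adm}. Condition (b) is then the defining property of a circuit. The
facet determines the $z_{y,b}$, hence the $h_y$, hence the blocks.

For $F_*$ we have $R=\{00\}$. The sets $S_{1,b}$ are $\{00,10,22\}$ and
$\{00,12,20\}$. They are free, and their spans differ because $\{00,10,12,22\}$ is
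free. Thus $L_1=\lin\{P_{00},N_{01}\}$, and the other settings follow by symmetry.
Condition (b) holds because $P_{00},N_{01},N_{02},N_{10},N_{20}$ form circuit $19-$.

\emph{Step 2: each setting of a facet comes from a block.}
Let $F$ be a nontrivial reduced facet, written as in (\ref{eq:normal}). Each $h_y$
has at least two penalties, so $h_y\neq0$. We claim that for each $y$ some $z_{y,b}$
is supported on at most three points.

Suppose that all supports at setting $y$ have four points. By (a), each contains
$R$. Hence $R=\emptyset$ and $L_y=W$. Take another setting $k$ and any $g\in L_k$.
Apply (b) with $g_k=g$, $g_y=-g$ and all other terms zero. This gives
$L_k=\mathbb{R}h_k$, and the choice $g=h_k$ gives $h_y=-h_k$. Since $L_k\neq W$,
some penalty of $h_k$ has at most three points. By Lemma~\ref{lem:blocks}, $h_k$ is
a positive combination of a block contained in the line $L_k$, that is, of one
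arrow. Then $h_y$ is a positive multiple of the reversed arrow. But an arrow has at
most one penalty with four points, a contradiction.

So the penalties at each setting form an admissible set, and each $h_y$ is a
positive combination of a block $\cB_y\subseteq L_y$.

\emph{Step 3: the blocks and $R$ form a circuit.}
Let $g\in\langle R\rangle\cap\lin\cB_y$. Since $S_{y,b}$ is free, the
representatives of $g$ in $R$ and in $\supp z_{y,b}$ coincide for every $b$. These
supports have no common point, so $g=0$.

List the arrows of all the blocks together with the $P_v$ for $v\in R$. Any relation
in this list can be grouped as $g_0+\sum_yg_y=0$, with $g_0\in\langle R\rangle$ and
$g_y\in\lin\cB_y$. By (b) and the previous paragraph, $g_y=\lambda h_y$ for all $y$,
and hence $g_0=\lambda\pi(r)$. Each group of arrows is independent, so the relation
is a multiple of the positive relation $\pi(r)+\sum_yh_y=0$. The list therefore has
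no repetition and is a circuit. If $R=\emptyset$, then $F$ is of the form
(\ref{eq:F}).

\emph{Step 4: if $R\neq\emptyset$, then $F$ is a relabelling of $F_*$.}
Call $P_v$ \emph{idle} if $v\in R$. We use two rules.

(A) An arrow $P_u$ of the circuit that has no common node with an idle arrow $P_v$
is idle. Otherwise $P_u$ lies in some $\cB_y$. Some $z_{y,b}$ vanishes at $u$, so
its support contains $Q_u$ by Lemma~\ref{lem:blocks}. Then $S_{y,b}$ contains the
five points $Q_u\cup\{v\}$, against (a).

(B) An idle arrow is not consecutive, head to tail in either order, with an arrow of
type $T$. Otherwise we may relabel so that $00\in R$ and $(0\to2)\in\cB_y$. Some
$z_{y,b}$ vanishes at $21$, so its support contains $\{11,20,22\}$. Then $S_{y,b}$
contains $\{00,11,22\}$, against (a).

We now go through Table~\ref{tab:circuits}. In a cycle, no two arrows of type $P$
have a common node, so all of them are idle by (A). A maximal run of $T$ arrows
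among row nodes is preceded by a $P$ arrow, and one among column nodes is followed
by a $P$ arrow. By (B), only rows 1 and 7 remain. Row 1 leaves a single setting. In
row 7 we have $R=\{01,10\}$. Together with the penalty $[11,22]$ of $N_{00}$, this
gives a set containing $\{01,10,22\}$, against (a).

Consider the forests with orientation $+$. In rows 10 and 19, rule (A) makes all $P$
arrows idle, which leaves at most one setting. In every other row, each $P$ arrow is
excluded by (B), or has no common node with a $P$ arrow excluded by (B). By (A),
none is idle.

With orientation $-$, only rows 19, 22 and 25 contain an arrow of type $P$, so
$R=\{00\}$. By (b), the sum map
$\bigoplus_yL_y/\langle R\rangle\to W/\langle R\rangle$ has a kernel of dimension at
most one. Thus $\sum_y\dim(L_y/\langle R\rangle)\leq4$. Each term is at least
$|\cB_y|$ by Step 3, and $\sum_y|\cB_y|=4$. Hence
\begin{equation}\label{eq:dim}
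\dim L_y=|\cB_y|+1\quad\text{for every }y.
\end{equation}
In rows 22 and 25, the arrow $2\to1$ must be a block by itself. Its penalties are
$[00,11,12]$, $[01,10,12]$ and $[02,10,11]$. After adding the point $00$, the last
two supports have four points and span $W$ by (a). So $\dim L_y=3$, against
(\ref{eq:dim}). In row 19, a block with two arrows is $\{N_{01},N_{02}\}$ up to
transposition. Its penalties avoid $00$ and have at least three points, so $L_y=W$,
again against (\ref{eq:dim}). The four $N$ arrows are therefore separate blocks, and
$F$ is $F_*$.

The classes are counted in the Appendix.
\end{proof}

By Table~\ref{tab:blocks}, no reduced facet has more than four outcomes at any
setting. Four are needed as soon as Bob has three settings. For an example, take
circuit $13+$ with its three $P$ arrows in one block. Bob's first setting has
outcomes $\mathbb{Z}_3\cup\{*\}$ and his other two are ternary. With
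$D_{xy}=p(a_x=b_y+1)-p(a_x=b_y-1)$, inequality (\ref{eq:prob}) becomes
\begin{equation}
3\bigl[p(a_1=b_1)+p(a_2=b_1)+p(b_1=*)\bigr]-D_{12}+D_{22}+D_{13}-D_{23}\leq6 .
\end{equation}

\subsection{$(2,Y,3,B)$: the number of facets}

Let $s_k$ be the number of surjections from $B$ outcomes onto $k$ outcomes:
\[
s_2=2^B-2,\qquad s_3=3^B-3\cdot2^B+3,\qquad s_4=4^B-4\cdot3^B+6\cdot2^B-4 .
\]

\begin{corollary}\label{cor:count}
For all $Y,B\geq2$, the local polytope of $(2,Y,3,B)$ has
\begin{equation}\label{eq:count}
6YB+\sum_{m=2}^5Y(Y-1)\cdots(Y-m+1)\,\Phi_m
\end{equation}
facets, where
\begin{align*}
\Phi_2={}&9s_2^2+6s_3^2,\\
\Phi_3={}&21s_2^3+108s_2^2s_3+261s_2s_3^2+220s_3^3\\
&+(18s_2^2+108s_2s_3+198s_3^2)s_4+(9s_2+36s_3)s_4^2,\\
\Phi_4={}&45s_2^4+234s_2^3s_3+594s_2^2s_3^2+882s_2s_3^3+396s_3^4\\
&+(18s_2^3+108s_2^2s_3+306s_2s_3^2+108s_3^3)s_4,\\
\Phi_5={}&18s_2^5+144s_2^4s_3+252s_2^3s_3^2+432s_2^2s_3^3+162s_2s_3^4 .
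\end{align*}
\end{corollary}

\begin{proof}
There are $6YB$ positivity facets. A lifting assigns the $m$ blocks to distinct
settings of Bob, and maps the $B$ outcomes of each such setting onto the chosen
penalties. The blocks are distinct, so different choices give different facets. Thus
$\Phi_m$ is the sum, over reduced facets with $m$ settings, of one factor $s_k$ for
each setting with $k$ outcomes. Multiply the polynomials in
Table~\ref{tab:circuits} by the orbit sizes, add $9s_2^4$ for $F_*$, and collect
terms by degree.
\end{proof}

\subsection{$(2,2,3,B)$ and other two-setting scenarios}

In this subsection CGLMP means the three-outcome inequality, and liftings may act on
either party.

\begin{theorem}\label{thm:two}
Suppose each party has two settings and every setting has at least three outcomes.
All nontrivial facets are liftings of CHSH or CGLMP if and only if one party has
exactly three outcomes at both settings.
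\end{theorem}

\begin{proof}
Let Alice have two ternary measurements. The only classes in Theorem~\ref{thm:main}
with two settings are rows 1 and 2, with two binary and two ternary settings
respectively. Since lifted CHSH and CGLMP are facets with these numbers of outcomes
\cite{CG}, they are those two classes.

Otherwise each party has a setting with at least four outcomes. Duplicating outcomes
preserves nontrivial facets, by Lemma~\ref{lem:crit} applied to either party. It
therefore suffices to give each party one setting with three outcomes and one with
four, and to find a facet that distinguishes four outcomes of one setting.

Here we arrange Alice's strategies with $a_1$ as row and $a_2$ as column. Let $H$ be
the $3\times4$ matrix with columns
\[
d_1=(0,0,0),\quad d_2=(1,0,0),\quad d_3=(1,1,0),\quad d_4=(0,1,0).
\]
Let $z_k^\pm$ be the matrix whose $j$th column is $\pm(d_j-d_k)$, shifted by a
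constant so that its least entry is zero. Then $\pi(z_k^\pm)=\pm\pi(H)$, so
\[
F=z^+_{b_1}+z^-_{b_2}\geq0,\qquad b_1\in\{1,2,4\},\quad b_2\in\{1,2,3,4\},
\]
is a Bell inequality. Each $z_k^\pm$ vanishes on all of column $k$ and somewhere in
every other column, so its support is free. In column 3, $z_2^+$ vanishes in rows 1
and 3, and $z_4^+$ vanishes in row 2. Hence $F$ is in the form (\ref{eq:normal})
with $R=\emptyset$, and (a) holds.

For $jk=12,13,14,23,34$, the vector $d_j-d_k$ has two equal entries. The
corresponding $2\times2$ subarray lies in the zero set of $z_j^-$ or of $z_k^-$. Its
alternating sum therefore vanishes on $L_2$. Represent an element of $L_2$ by a
matrix with first column and third row zero. The conditions for $12$, $13$ and $14$
make its other columns $(\alpha,0,0)$, $(\gamma,\gamma,0)$ and $(0,\beta,0)$. Those
for $23$ and $34$ give $\alpha=\gamma=\beta$. So $L_2=\mathbb{R}\pi(H)$, and (b)
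holds. Thus $F$ is a facet. The four matrices $z_k^-$ are distinct, since column $k$
is the only zero column of $z_k^-$.
\end{proof}

The remaining two-setting scenarios contain a binary measurement. For these, Pironio
conjectured that CHSH alone suffices \cite{Pironio14}, and Suko has announced a
formal proof \cite{Suko}.

\subsection{$(2,2,3,5)$, $(2,3,3,3)$, $(2,Y,3,2)$ and larger scenarios}

The earlier enumerations play no part in the proof of Theorem~\ref{thm:main}, so
they provide independent checks. For $(2,2,3,5)$ we have $s_2=30$ and $s_3=150$, and
(\ref{eq:count}) gives
\[
60+2\,(9\cdot30^2+6\cdot150^2)=286\,260 .
\]
The scenario $(2,3,3,3)$ is $(3,2,3,3)$ with the parties exchanged. There
$s_2=s_3=6$ and $s_4=0$, which gives
\[
54+6\cdot15\cdot6^2+6\cdot610\cdot6^3=793\,854 .
\]
Both totals are those of \cite{JZ}. Five classes have three ternary settings, one
each from rows 3, 6 and $18+$ and two from $18-$. This matches the five non-lifted
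classes reported there.

Nine classes have only binary settings: one each from rows 1, 7, $10+$, $10-$ and
$19+$, three from $19-$, and $F_*$. Two of them use five settings. This agrees with
\cite{ZG}.

Beyond these cases, (\ref{eq:count}) gives, for example, $70\,073\,496$ facets for
$(2,4,3,3)$, $145\,186\,992$ for $(2,3,3,4)$, and $1\,283\,024\,970$ for
$(2,5,3,3)$.

\section{Quantum violations}\label{sec:quantum}

\begin{theorem}\label{thm:quantum}
If Alice has two ternary measurements, every nontrivial facet is violated by a
maximally entangled pair of qubits. With the normalization of (\ref{eq:F}) and
(\ref{eq:exc}), one can reach $F\leq-(\sqrt2-1)/2$.
\end{theorem}

\begin{proof}
We reduce $F$ to a multiple of CHSH. Restricting Alice to $Q_v$ leaves two outcomes
at each of her settings. The two points of $Q_v$ in the row of $v$ are opposite
corners of this binary scenario, and so are the two in the column of $v$. Put
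$\kappa_y=\varphi_v(h_y)$, an integer. Say that setting $y$ is \emph{good at $v$} if
the restrictions of the $z_{y,b}$ to $Q_v$ include
\begin{itemize}
\item the zero function, if $\kappa_y=0$;
\item both functions $|\kappa_y|\,[u]$ with $u\in Q_v$ in the row of $v$, if
$\kappa_y>0$;
\item both functions $|\kappa_y|\,[u]$ with $u\in Q_v$ in the column of $v$, if
$\kappa_y<0$.
\end{itemize}

A setting that carries all penalties of $h_y$ is good at every $v$. To see this, let
$w$ be one of the functions required. The additive functions on $Q_v$ form the
kernel of $\varphi_v$, so some representative of $h_y$ restricts to $w$. Add large
multiples of the two $[\Lambda_{xa}]$ with $v\in\Lambda_{xa}$. This makes the
representative nonnegative without changing it on $Q_v$. By Carath\'eodory's
theorem, its support contains that of a penalty. That penalty restricts to $w$,
because $\varphi_v$ fixes its only possible nonzero value on $Q_v$.

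A setting that omits a penalty has type $PN$, $NN$, $TP$ or $TN$. Let $v$ be its
test point in Table~\ref{tab:blocks}. Its first two required supports meet $Q_v$ in
one point each, and these points differ. So it is good at $v$, with $\kappa_y\neq0$.
Two such settings occur together only in rows $18-$ and $19-$. Their test points
then coincide, at $02$ and $00$ respectively. If no setting of (\ref{eq:F}) omits a
penalty, take any $v$ with $\varphi_v(h_1)\neq0$. For $F_*$, take $v=00$. In every
case $r$ vanishes on $Q_v$, all settings are good, $\sum_y\kappa_y=0$, and
$\kappa=\sum_{\kappa_y>0}\kappa_y\geq1$.

Label Alice's remaining outcomes by $A_1,A_2=\pm1$, so that $A_1=A_2$ in the row of
$v$. Let Bob use a binary observable $B_+$ whenever $\kappa_y>0$, and output the
penalty concentrated at $A_1=A_2=-B_+$. Let him use $B_-$ whenever $\kappa_y<0$, and
output the penalty concentrated at $A_1=-A_2=-B_-$. If $\kappa_y=0$, he outputs the
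penalty that vanishes on $Q_v$. Then
\[
F=\frac{\kappa}{4}\bigl(2-A_1B_+-A_2B_+-A_1B_-+A_2B_-\bigr).
\]
The usual CHSH measurements on a maximally entangled pair of qubits give the mean
value $-\kappa(\sqrt2-1)/2$.
\end{proof}

\section{Conclusions}

We have described all facets of every bipartite local polytope in which one party
has two ternary measurements. With a single exception, the nontrivial classes are
decorated cycles and forests on six nodes. The description yields the exact number
of facets, shows that four outcomes per setting always suffice for the other party,
and gives a two-qubit violation of every nontrivial facet.

The violations in Theorem~\ref{thm:quantum} are not claimed to be maximal. The
quantum bounds, noise tolerances and detection thresholds of the new classes remain
to be determined. Since the list is complete, a search for the best Bell test with
two ternary measurements on one side need only examine these 114 classes and their
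liftings. Our classification does not cover $(2,2,4,4)$, and
Theorem~\ref{thm:two} shows that new facets appear as soon as each party has one
measurement with a fourth outcome.

\appendix

\section{Circuits and classes}

Table~\ref{tab:circuits} lists the circuits of Lemma~\ref{lem:circuits} up to
relabelling. The rows are pairwise inequivalent. The two orientations of a forest
are also inequivalent, because relabellings preserve the constant $c$ in the proof
of that lemma.

Completeness can be checked from the orbit sizes. On six nodes there are 15, 40, 90
and 144 directed cycles of lengths 2, 3, 4 and 5, and rows 1--9 account for all of
them. A disconnected forest of the required kind is a perfect matching (row 10), or
one of 9 edges together with one of 4 paths or 4 stars on the other nodes (rows 11
and 12).

A spanning tree fails the condition exactly when it has a leaf whose neighbour has
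degree two, with one of the two being a row node and the other a column node. There
are 18 ordered pairs for this, and each occurs in $4^2\cdot4=64$ trees. Two such
pairs in one tree must be disjoint. There are 72 choices of two disjoint pairs, each
occurring in 4 trees, and three pairs cannot occur. This leaves
$6^4-18\cdot64+72\cdot4=432$ trees, the total of rows 13--25.

The polynomial of a circuit counts its decorations, with a factor $s_k$ for each
setting with $k$ outcomes. A single arrow contributes $s_2$ for type $P$ or $N$, and
$s_3$ for type $T$. Two arrows that form a block may be kept apart or joined. By
Table~\ref{tab:blocks}, such a pair contributes
\begin{align*}
\Gamma_{PP}&=s_2^2+s_3, & \Gamma_{NN}&=s_2^2+s_2+2s_3+s_4,
 & \Gamma_{PN}&=s_2^2+s_2+s_3,\\
\Gamma_{TP}&=s_2s_3+s_3+s_4, & \Gamma_{TN}&=s_2s_3+2s_3+s_4 .
\end{align*}
The triples in rows 13 and 14 contribute
\[
\Gamma_{PPP}=s_2^3+3s_2s_3+s_4,\qquad \Gamma_{NNN}=s_2^3+3s_2(s_2+2s_3+s_4).
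\]
In row 17, the two possible pairs overlap, so at most one of them is joined.

\begin{table}[h]
\caption{The 41 circuits. Rows 1--9 are directed cycles. Rows 10--25 show
orientation $+$, and orientation $-$ reverses every arrow. Unmarked weights are 1,
and braces stand for one arrow per node. Orbit sizes are per orientation.}
\label{tab:circuits}
\begin{ruledtabular}
\begin{tabular}{rlrllc}
No. & Circuit & Orbit & Polynomial ($+$) & Polynomial ($-$) & Classes ($+,-$)\\ \hline
1 & $(0\;0')$ & 9 & $s_2^2$ & & 1\\
2 & $(0\;1)$ & 6 & $s_3^2$ & & 1\\
3 & $(0\;1\;2)$ & 4 & $s_3^3$ & & 1\\
4 & $(0\;1\;0')$ & 36 & $s_2^2s_3$ & & 1\\
5 & $(0\;1\;2\;0')$ & 36 & $s_2^2s_3^2$ & & 1\\
6 & $(0\;1\;0'\,1')$ & 36 & $s_3^2\Gamma_{PN}$ & & 3\\
7 & $(0\;0'\,1\;1')$ & 18 & $s_2^4$ & & 1\\
8 & $(0\;1\;2\;0'\,1')$ & 72 & $s_3^3\Gamma_{PN}$ & & 3\\
9 & $(0\;1\;0'\,2\;1')$ & 72 & $s_2^2s_3\Gamma_{PN}$ & & 3\\ \hline
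10 & $0'\to0,\ \ 1'\to1,\ \ 2'\to2$ & 6 & $s_2^3$ & $s_2^3$ & 1, 1\\
11 & $1'\to0'\wt{2}0\to1,\ \ 2'\to2$ & 36 & $s_2^2s_3^2$ & $s_2^2s_3^2$ & 1, 1\\
12 & $\{0',1'\}\to0\to1,\ \ 2'\to2$ & 36 & $s_2s_3\Gamma_{PP}$
 & $s_2s_3\Gamma_{NN}$ & 2, 4\\
13 & $\{0',1',2'\}\to0\to\{1,2\}$ & 6 & $s_3^2\Gamma_{PPP}$
 & $s_3^2\Gamma_{NNN}$ & 3, 4\\
14 & $\{0',1',2'\}\to0\wt{2}1\to2$ & 12 & $s_3^2\Gamma_{PPP}$
 & $s_3^2\Gamma_{NNN}$ & 3, 4\\
15 & $\{1',2'\}\to0'\wt{2}0\to1,\ \ 0'\to2$ & 36 & $s_3^3\Gamma_{PP}$
 & $s_3^3\Gamma_{NN}$ & 2, 4\\
16 & $\{1',2'\}\to0'\wt{3}0\to\{1,2\}$ & 9 & $s_2s_3^4$ & $s_2s_3^4$ & 1, 1\\
17 & $1'\to0'\to0\to1,\ \ 0'\to2,\ \ 2'\to0$ & 36
 & $s_2s_3^2(2\Gamma_{PP}-s_2^2)$ & $s_2s_3^2(2\Gamma_{NN}-s_2^2)$ & 2, 5\\
18 & $\{0',1'\}\to0\to1\to2,\ \ 2'\to1$ & 36 & $s_3\Gamma_{PP}\Gamma_{TP}$
 & $s_3\Gamma_{NN}\Gamma_{TN}$ & 6, 13\\
19 & $\{1',2'\}\to0\to0'\to\{1,2\}$ & 9 & $s_2\Gamma_{PP}^2$
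 & $s_2\Gamma_{NN}^2$ & 3, 11\\
20 & $1'\to0'\wt{2}0\wt{2}1\to2,\ \ 2'\to0$ & 72 & $s_3^3\Gamma_{PP}$
 & $s_3^3\Gamma_{NN}$ & 2, 5\\
21 & $\{1',2'\}\to0'\wt{3}0\wt{2}1\to2$ & 36 & $s_2s_3^4$ & $s_2s_3^4$ & 1, 1\\
22 & $\{1',2'\}\to0\to0'\wt{2}1\to2$ & 36 & $s_2^2s_3\Gamma_{PP}$
 & $s_2^2s_3\Gamma_{NN}$ & 2, 4\\
23 & $2'\to1'\to0'\wt{2}0\to1,\ \ 1'\to2$ & 72 & $s_2s_3^2\Gamma_{TP}$
 & $s_2s_3^2\Gamma_{TN}$ & 3, 4\\
24 & $2'\to1'\wt{2}0'\wt{3}0\wt{2}1\to2$ & 36 & $s_2s_3^4$ & $s_2s_3^4$ & 1, 1\\
25 & $2'\to1'\wt{2}0\to0'\wt{2}1\to2$ & 36 & $s_2^3s_3^2$ & $s_2^3s_3^2$ & 1, 1
\end{tabular}
\end{ruledtabular}
\end{table}

The classes arising from a circuit are the orbits of its decorations under its
stabilizer. An admissible set for a given block is determined by its size, except
that $NN$ and $TN$ each have two sets of size three. For $\{N_{00},N_{01}\}$, these
two are exchanged by $0'\leftrightarrow1'$ and also by $1\leftrightarrow2$. For
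$\{T,N_{00}\}$, they are exchanged by $1'\leftrightarrow2'$. The last column of the
table follows from these observations.
\begin{itemize}
\item In rows 13, 14, 17 and 19, the stabilizer permutes the possible pairs
transitively.
\item In rows $12-$ to $15-$ and $22-$, it identifies the two sets of size three. In
rows $17-$, $20-$ and $23-$, the stabilizer of a joined pair is trivial, so they
stay distinct.
\item In row $18-$, the stabilizer is generated by $0'\leftrightarrow1'$. This fixes
$3\cdot2$ of the $5\cdot4$ decorations, which gives $(20+6)/2=13$ classes.
\item In row $19-$, each of the two pairs is kept apart, or joined with two, three
or four outcomes. This gives 10 unordered choices. The swaps $1\leftrightarrow2$ and
$1'\leftrightarrow2'$ each exchange the sets of size three in both pairs at once.
The choice with three outcomes in both pairs therefore splits in two, which gives 11
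classes.
\end{itemize}
The cycles give 15 classes, the forests with orientation $+$ give 34, and those with
orientation $-$ give 64. Together with $F_*$, there are $15+34+64+1=114$. Sorting
them by the number of blocks gives the numbers 2, 29, 55 and 28 in
Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt,
Phys. Rev. Lett. \textbf{23}, 880 (1969).

\bibitem{Fine} A. Fine, Phys. Rev. Lett. \textbf{48}, 291 (1982).

\bibitem{CGLMP} D. Collins, N. Gisin, N. Linden, S. Massar, and S. Popescu,
Phys. Rev. Lett. \textbf{88}, 040404 (2002).

\bibitem{CG} D. Collins and N. Gisin, J. Phys. A \textbf{37}, 1775 (2004).

\bibitem{JZ} J. Jesus and E. Zambrini Cruzeiro,
\emph{Tight Bell inequalities from polytope slices}, arXiv:2212.03212.

\bibitem{Pironio14} S. Pironio, \emph{All CHSH polytopes}, arXiv:1402.6914.

\bibitem{ZG} E. Zambrini Cruzeiro and N. Gisin,
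\emph{How many settings can a tight Bell inequality require?}, arXiv:2611.37893.

\bibitem{SR} A. Steffinlongo and M. J. Renner,
\emph{An alternative approach to nonlocality: The one-sided Bell polytope},
arXiv:2612.17107.

\bibitem{YQ} Y.-G. Yang and C. Qian,
\emph{Generation of Bell facets and exact quantum bounds}, arXiv:2612.25647.
Section 1.2 of that paper describes the contributions of Zhang, 7fff-zip and rongou,
including Zhang's derivation of the bound on the number of settings.

\bibitem{Gill} R. D. Gill, \emph{Bell inequalities holding for all quantum states},
part B, Open Quantum Problems, IQOQI Vienna.

\bibitem{Pironio05} S. Pironio, \emph{Lifting Bell inequalities},
J. Math. Phys. \textbf{46}, 062112 (2005).

\bibitem{DRS} J. A. De Loera, J. Rambau, and F. Santos,
\emph{Triangulations: Structures for Algorithms and Applications} (Springer, 2010).

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky,
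\emph{Discriminants, Resultants, and Multidimensional Determinants}
(Birkh\"auser, 1994).

\bibitem{Suko} J. Suko, \emph{Coarse-grained CHSH inequalities decide locality in
two-setting Bell scenarios with a dichotomic measurement: a Lean 4 proof},
Zenodo (2026), as cited in \cite{YQ}.

\end{thebibliography}

\end{document}
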